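# Escape times and divisor sums in off-center mushroom billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the escape time from the hat of a mushroom billiard whose foot is attached along an arbitrary segment of the base. The probability of more than $n$ collisions with the arc is shown to be $(A\ln n+B+o(1))/n^2$, with an explicit constant $A$. The logarithm is present on an open set of tables, which we characterize. For generic tables in this set, the distribution itself is $n^{-3}$ times an explicit divisor sum, up to an error that is bounded on average. For almost every sufficiently wide opening of this kind, the remainder in the tail is given by the remainder in the Dirichlet divisor problem.

## I. Introduction

Escape from a uniformly hyperbolic system is exponentially fast. When regular and chaotic motions coexist, orbits can linger near the regular ones, and algebraic tails appear [1]. Such tails are hard to derive in generic Hamiltonian systems because of the hierarchy of islands. Bunimovich's mushroom billiard [2] has no such hierarchy and has become a standard test case.

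For a centered foot the picture is well developed. Altmann, Motter and Kantz traced the stickiness to families of marginally unstable periodic orbits (MUPOs), and argued that the cumulative distribution of recurrence times follows the law $n^{-2}$ in sharply divided phase spaces [3]. Miyaguchi constructed an infinite partition by escape times for a foot of half the width of the hat, and derived the distribution $n^{-3}$ along the progression $n=3k+1$ [4]. Dettmann and Georgiou computed the leading coefficient of the survival probability as a sum over MUPOs, and found tables without MUPOs [5]. Dettmann proved faster decay for such tables under a Diophantine condition [6]. Dietz *et al.* studied the possible numbers of bounces at fixed angular momentum, and shifted feet appear among their examples [7].

In this paper the foot may have any position and width. Let the hat have radius 1 and the opening be $[a,b]$, with $|a|\le b<1$. Let $f(n)$ be the probability of exactly $n$ collisions with the arc, and $F(n)=\sum_{k>n}f(k)$. We prove three results.

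1. For every opening, $n^2F(n)=A\ln n+B+o(1)$. The constant $A$ is positive **if and only if the opening contains at most one of the points** $1/3,1/5,1/7,\dots$ (Theorem 1).
2. For generic openings with $A>0$, $n^3f(n)$ follows a divisor sum. It is $(\ln n)^{\ln2+o(1)}$ for most $n$, and exceeds every power of $\ln n$ infinitely often (Theorem 2).
3. For almost every opening in an explicit open set, bounding the remainder of $F$ is equivalent to the Dirichlet divisor problem (Theorem 3).

Thus the pure power law of Refs. [3,4] depends on the position of the foot. The mechanism is an accumulation of MUPOs at the diameters of the disk, far from the regular region.

We borrow the partition by escape times from Ref. [4], and the reduction to circle rotations from Refs. [5–7]. Sums of squared gaps over rational rotation numbers were used by Bunimovich and Dettmann for the circle with holes in its boundary, where they lead to the Riemann hypothesis [8]. For a centered foot, Theorem 1 gives $A=0$ and a MUPO sum of the kind found in Ref. [5]. The new results concern $a>0$.

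In Sec. II we define the Poincaré map and renormalize it near the diameters. The partition is built in Sec. III, and the theorems are derived in Sec. IV. Section V contains some remarks.

## II. Poincaré map and its renormalization

### A. The definition of the Poincaré map

The hat is the half disk $x^2+y^2\le1$, $y\ge0$. Its base is reflecting except for the opening $[a,b]$, where $-1<a<b<1$. By mirror symmetry we assume $|a|\le b$. The shape of the foot plays no role.

The *escape time* $\tau$ is the number of collisions with the arc during one excursion into the hat. Entering orbits are distributed by the invariant flux measure $d\mu=dx\,d(\sin\chi)/[2(b-a)]$, where $\chi$ is the angle to the normal of the opening. We put
$$f(n)=\mu(\tau=n),\qquad F(n)=\mu(\tau>n).$$
Implied constants may depend on $a$, $b$ and, where it occurs, $\varepsilon$.

Reflection in the base unfolds the hat into a disk with a slit $[a,b]$. Reflecting the unfolded orbit if necessary, we make it run counterclockwise. Its chords are then
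$$x\sin\psi+y\cos\psi=\sin\alpha,\qquad 0<\alpha<\pi/2,$$
where $\sin\alpha$ is the angular momentum. The map from one chord to the next, and the measure on the chords that meet the slit, are
$$\Phi(\psi,\alpha)=(\psi+2\alpha-\pi,\ \alpha),\qquad d\mu=\frac{\cos\alpha\,d\alpha\,d\psi}{2(b-a)}. \tag{1}$$

### B. The injection domain

A chord meets the axis at $x=\sin\alpha/\sin\psi$. Orbits with $\sin\alpha>b$ never meet the slit and form the regular region. For $\sin\alpha<b$ put
$$s_b=\arcsin\frac{\sin\alpha}{b},\qquad s_a=\arcsin\min\Big(1,\frac{\sin\alpha}{|a|}\Big).$$
The chord meets the slit when $\psi$ lies in
$$H_\alpha=\begin{cases}[s_b,s_a]\cup[\pi-s_a,\pi-s_b],&a>0,\\ [s_b,\pi-s_b]\cup[\pi+s_a,2\pi-s_a],&a\le0.\end{cases} \tag{2}$$
In the second line, the second arc is present only if $\sin\alpha<|a|$.

The escape time is the first return time to the *hole* $H_\alpha$. In the variable $\xi=\psi/2\pi$, the map is the rotation of $\mathbb R/\mathbb Z$ by $\omega=\alpha/\pi-1/2$, and
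$$d\mu=C\cos\alpha\,d\omega\,d\xi,\qquad C=\frac{\pi^2}{b-a}. \tag{3}$$

### C. The induced rotation near the diameters

If $a>0$, the hole shrinks to zero as $\alpha\to0$. Fix a small $\alpha_0$ with $\alpha_0/\pi$ irrational. We call orbits with $\alpha<\alpha_0$ *inner*, and the others *outer*. If $a\le0$, all orbits count as outer.

The $k$th chord of an inner orbit meets the slit exactly when, for some integer $m$, the number $\psi+2k\alpha-m\pi$ lies in $[s_b,s_a]$ with $k-m$ even, or in $[-s_a,-s_b]$ with $k-m$ odd. We call $m$ the *passage* of the hit. Put
$$\nu=\frac{\pi}{2\alpha}=1+2\beta,\qquad \psi=\alpha(4z+1),\qquad k=m+2j-e,$$
with $j\in\mathbb Z$ and $e\in\{0,1\}$. The condition for a hit becomes
$$z+j-m\beta\in(-1)^eK,\qquad K=\Big[\frac{s_b/\alpha-1}{4},\ \frac{s_a/\alpha-1}{4}\Big]. \tag{4}$$
Write $K=[(u_\alpha-v_\alpha)/2,\ (u_\alpha+v_\alpha)/2]$. Taylor expansion gives $u_\alpha=u+O(\alpha^2)$ and $v_\alpha=v+O(\alpha^2)$, where
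$$u=\frac14\Big(\frac1a+\frac1b-2\Big),\qquad v=\frac14\Big(\frac1a-\frac1b\Big). \tag{5}$$
The derivatives of $u_\alpha$ and $v_\alpha$ with respect to $\beta$ are $O(\alpha^3)$.

We label the entering chord by $m=j=0$, so that $z\in(-1)^eK$. If the excursion ends at $(m,j,e')$, then
$$\tau=m+2j+e-e'=m\nu+O(1). \tag{6}$$
Excursions with $m=0$ therefore have bounded length.

Every other excursion starts at the last hit of passage 0. There is exactly one last hit for each point of $H^*=(K\cup-K)\bmod 1$. Hence $m$ is the first return time to $H^*$ under the rotation $z\mapsto z-\beta$. By Eq. (1), these excursions carry the measure
$$d\mu=w(\beta)\,d\beta\,dz,\qquad w(\beta)=C\nu^{-3}\cos\alpha. \tag{7}$$
Here $\beta>\beta_0$, the irrational value corresponding to $\alpha_0$. Unlike $H_\alpha$, the new hole has a nonzero limit as $\alpha\to0$.

## III. The infinite partition

### A. Slow passage through a gap

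Consider the rotation of $\mathbb R/\mathbb Z$ by $p/q+\delta$, with $\gcd(p,q)=1$ and $\delta\neq0$. Let the hole be the projection of one or two closed intervals, each of length at least $q|\delta|$. We call their translates by multiples of $1/q$ *copies*, and the components of the complement of all copies *gaps*.

Modulo $1/q$ there are at most two gaps. Denote their lengths by $\ell_1\ge\ell_2\ge0$. Let $m$ be the first return time to the hole, and $R(N)$ the measure of the points of the hole with $m>N$.

**Lemma.** *To each gap with $\ell_i\ge|\delta|$ there corresponds a subset of the hole of measure $q|\delta|$, on which*
$$\ell_i/|\delta|\le m\le\ell_i/|\delta|+2q.$$
*These subsets are disjoint, and $m\le2q$ elsewhere.*

*Proof.* Take $\delta>0$, and for a starting point $X_0$ put $X_k=X_0+k\delta$. The orbit is in the hole at time $k$ exactly when $X_k$ lies in a copy shifted by $i/q$ with $i\equiv-kp\pmod q$. Each copy is thus active at every $q$th step. Any copy containing $q$ consecutive points $X_k$ catches the orbit, so no orbit passes over a whole copy.

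Suppose $m>2q$. A copy meeting $[X_q,X_{m-q}]$ would contain $q$ consecutive points among $X_1,\dots,X_{m-1}$, which is impossible. So this segment lies in a gap, whose length satisfies $\ell_i\ge(m-2q)\delta$. Since $X_0$ and $X_m$ lie in copies, the excursion crosses that gap, and $\ell_i\le m\delta$.

Finally, a gap with $\ell_i\ge\delta$ gives $q$ arcs on the circle. Their initial subarcs of length $\delta$ have total measure $q\delta$. Every point of these subarcs lies on an excursion crossing the gap, and every such excursion visits them exactly once. As the rotation preserves measure, the starting points of these excursions have measure $q\delta$. ∎

For $N\ge2q$ it follows that
$$q|\delta|\,\#\{i:\ell_i>N|\delta|\}\le R(N)\le q|\delta|\,\#\{i:\ell_i>(N-2q)|\delta|\}. \tag{8}$$
Suppose the hole depends on $\delta$, with $\ell_i(\delta)=\ell_i(0)+O(\Lambda|\delta|)$, where $\Lambda\ge q$ and $\Lambda/N$ is small. Then Eq. (8) confines $\delta$ to a window $|\delta|=O(1/(qN))$. Integrating over one side of the window gives
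$$\int R(N)\,d\delta=\frac{q}{2N^2}\sum_i\ell_i(0)^2\,\big[1+O(\Lambda/N)\big]. \tag{9}$$
This remains true if $N$ varies with $\delta$ by $O(\Lambda)$.

### B. The gaps of the induced rotation

Let $a>0$. We use a Farey dissection of the $\beta$ axis of a fixed order greater than $2/v$. On the arc of $p/q$ we have $\beta=p/q+\delta$ with $q|\delta|\le v/2\le v_\alpha$, so the lemma applies. If $\alpha_0$ is small, gaps occur only for $q\le1/v$.

The union of the copies of $\pm K$ is symmetric about every multiple of $1/(2q)$. Folding by these symmetries maps it to a subinterval of $[0,1/(2q)]$, so every gap is centered at such a multiple.

Modulo $1/q$, the centers are $r/(2q)$, with $r=\lfloor qu_\alpha\rfloor$ or $r=\lfloor qu_\alpha\rfloor+1$. The corresponding gap lies between $K$ and $r/q-K$, and has length $(|qu_\alpha-r|-qv_\alpha)_+/q$. Here $x_+=\max(x,0)$. Up to $O(\alpha^2)$, the two lengths are $\gamma_{q,r}/q$, where
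$$\gamma_{q,r}=\big(|qu-r|-qv\big)_+,\qquad r\in\{\lfloor qu\rfloor,\ \lfloor qu\rfloor+1\}. \tag{10}$$
Sums over $r$ always run over these two values.

### C. The pieces and their measures

Call an opening with $a>0$ *generic* if $qu\notin\mathbb Z$ for all integers $1\le q\le1/v$. This excludes a locally finite set of curves in the $(a,b)$ plane. We assume genericity in this subsection.

For small $\alpha_0$ we then have $\lfloor qu_\alpha\rfloor=\lfloor qu\rfloor$. Moreover, the left endpoints of distinct copies stay a fixed distance apart, and so do the right endpoints.

Fix a large $m_0$, and consider an excursion with $m\ge m_0$. By the proof of the lemma it crosses one gap, has $|\delta|=O(1/m)$, and both starts and ends within $q|\delta|$ of that gap. By genericity, only the two copies bounding the gap are present there. So $X_k=z-k\delta$ travels in one of two ways:

- from $K$ to $r/q-K$ (upper signs below);
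- from $-K$ to $K-r/q$ (lower signs).

This choice, together with $r$, fixes the sign of $\delta$. Since $X_m=(z+j-m\beta)+(mp-qj)/q$, Eq. (4) gives $mp-qj=\pm r$. Equation (6) gives $\tau=m+2j\mp1$. With $d=q+2p$ we obtain
$$mp\equiv\pm r\pmod q,\qquad md=q\tau\pm(q+2r). \tag{11}$$

The long inner excursions are thus partitioned into pieces labeled by a *type* $(q,r,\pm)$ and a pair $(p,m)$. There are finitely many types, and $\tau$ is constant on each piece. As $\beta_0$ is irrational, no piece is cut by $\beta=\beta_0$ when $m_0$ is large.

We now compute the measure of a piece. Let $\ell$ be the length of the gap and $x$ the distance from $z$ to it. For $m$ in the residue class (11), the excursion ends at passage $m$ exactly when
$$0<x<q|\delta|,\qquad (m-q)|\delta|<x+\ell<m|\delta|.$$
These $x$ fill an interval of length $|\delta|\,(q-|M-m+q|)_+$, where $M=\ell/|\delta|$.

If $\ell$ vanishes at $\delta=0$, then $M=O(1)$ and the piece is empty. Otherwise we use $M$ as the integration variable. Since $\partial\ell/\partial\beta=O(d^{-3})$, we have $|\partial\delta/\partial M|=|\delta|/(M+O(d^{-3}))$. For $m-2q\le M\le m$, both $\ell$ and $w$ differ from their values at $\beta=p/q$ by factors $1+O(1/(md))$. Also $\nu=d/q$ at $\beta=p/q$, and
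$$\int(q-|M-m+q|)_+\frac{dM}{M^3}=\frac{q^2}{m(m-q)(m-2q)}.$$
The piece therefore has measure
$$\frac{Cq^3}{(md)^3}\,U(d)\,W(m)\,\Big[1+O\Big(\frac1{md}\Big)\Big], \tag{12}$$
where $U(d)$ is the value of $(q\ell)^2\cos\alpha$ at $\beta=p/q$, and $W(m)=m^2/[(m-q)(m-2q)]$.

We set $U=0$ for $p/q<\beta_0$ and $W=0$ for $m<m_0$. Then, for all $p\ge0$ and $m\ge1$,
$$U(d)=\gamma_{q,r}^2+O(d^{-2}),\qquad W(m)=1+O(m^{-1}). \tag{13}$$

## IV. The escape time distribution

### A. The outer orbits

Here the opening is arbitrary, and we apply the lemma to the original rotation by $\omega$. Let $\omega_b$ and $\omega_a$ be the *singular values* of $\omega$, at which $\sin\alpha=b$ and $\sin\alpha=|a|$. The second is omitted if $a=0$.

Equation (2) shows the following for outer orbits, with a constant $c>0$.

- At distance $\rho$ from the singular values, each arc of the hole has length at least $c\rho^{1/2}$, and its endpoints have derivatives $O(\rho^{-1/2})$.
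- The longest arc has length at least $c(\omega_b-\omega)^{1/2}$.

Between singular values, the $\ell_i$ are Lipschitz functions of the endpoints, uniformly in $q$. This is because moving arcs of positive length can neither split nor merge gaps.

Remove the $\omega$ within $\Lambda_0/n^2$ of a singular value. We have $R(n-1)\le1/n$, since the first $n$ images of the set being measured are disjoint. So the removed part contributes $O(n^{-3})$ to both $f(n)$ and $F(n)$. For a large constant $\Lambda_0$, all arcs on the remaining set have length at least $8/n$, and $|\partial\ell_i/\partial\omega|\le n/4$.

Take the Farey dissection of order $\lfloor n/8\rfloor$. The arc of $p/q$ contains $|\delta|\le4/(qn)$ and is contained in $|\delta|\le8/(qn)$, so the lemma applies.

An escape time of at least $n$ requires $|\delta|\le2/(qn)$ and the presence of a gap. A gap requires all arcs to be shorter than $1/q$, which forces $|p/q-\omega_b|=O(q^{-2})$. Distinct fractions with denominators at most $2Q$ differ by at least $1/(4Q^2)$. Hence only $O(1)$ such fractions have $Q\le q<2Q$. In particular $\sum1/q$ over them converges, and $O(\ln n)$ of them have $q\le n$.

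By Eq. (8), each fraction contributes $O(1/q)$ to $n^2F(n)$. For a fixed fraction, rescaling $\delta$ by $n$ gives the limit of this contribution. Dominated convergence then yields
$$n^2F_{\rm out}(n)\to B_{\rm out}=\frac C2\sum_{p/q}\sum_\pm q\cos\alpha\sum_i\ell_i(p/q\pm0)^2. \tag{14}$$
Only one-sided limits from within the outer range of $\omega<\omega_b$ are counted.

For a pointwise bound, note that $\tau=n$ requires $\big|\ell_i-n|\delta|\big|\le2q|\delta|\le4/n$. The function $\ell_i-n|\delta|$ is monotone with slope of modulus at least $3n/4$ on each of boundedly many intervals. So $\delta$ is confined to a set of measure $O(n^{-2})$. The corresponding starting points have measure $O(q|\delta|)=O(1/n)$. Summing over fractions gives
$$f_{\rm out}(n)=O(n^{-3}\ln n). \tag{15}$$

### B. The tail

Let $a>0$, without assuming genericity. By Eqs. (6) and (7), $F_{\rm in}(n)$ lies between $I(n+c)$ and $I(n-c)$ for a constant $c$, where
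$$I(y)=\int_{\beta_0}^\infty w(\beta)\,R_\beta(y/\nu)\,d\beta$$
and $R_\beta$ refers to the induced rotation. We split the integral at $\nu=y/L$, with $L$ large and fixed.

*The range $\nu\le y/L$.* Here $N=y/\nu\ge L$. Only windows $|\delta|=O(1/N)$ around fractions with $q\le1/v$ contribute. On a window, $N$ varies by $O(1)$ and $w$ by a factor $1+O(1/N)$. By Eq. (9), the two sides of the window contribute
$$\frac{C}{d\,y^2}\Big[\sum_r\gamma_{q,r}^2+O(d^{-2})\Big]+O(y^{-3}). \tag{16}$$
The $O(d^{-2})$ term is independent of $y$.

There are $O(y/L)$ windows, and those cut by the splitting point contribute $o(y^{-2})$. With Euler's function $\varphi$,
$$\sum_{\substack{p\ge0,\ \gcd(p,q)=1\\ q+2p\le X}}\frac1{q+2p}=\frac{\varphi(q)}{2q}\ln X+{\rm const}+o(1).$$
So this range contributes $A\ln(y/L)+B_1+O(1/L)+o(1)$ to $y^2I(y)$. Here $B_1$ is independent of $L$, and
$$A=\frac{\pi^2}{2(b-a)}\sum_{1\le q\le1/v}\frac{\varphi(q)}q\Big[\big(\{qu\}-qv\big)_+^2+\big(1-\{qu\}-qv\big)_+^2\Big], \tag{17}$$
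where $\{\cdot\}$ denotes the fractional part.

*The range $\nu>y/L$.* In the variable $N=y/\nu$, the contribution to $y^2I(y)$ is
$$\frac C2\int_0^L N\cos\alpha\;R_\beta(N)\,dN,\qquad \beta=\frac12\Big(\frac yN-1\Big). \tag{18}$$
As $y\to\infty$, we have $\alpha\to0$ uniformly. At most $L+1$ translates of the hole are involved, so $R_\beta$ may be computed with the limiting hole.

It is then continuous and 1-periodic in $\beta$, and depends on $N$ only through $\lfloor N\rfloor$. The Riemann–Lebesgue lemma, in the variable $1/N$, replaces it by its mean over $\beta$. Thus Eq. (18) has a limit $B_2(L)$.

The upper and lower limits of $y^2I(y)-A\ln y$ are therefore both within $O(1/L)$ of $B_1-A\ln L+B_2(L)$. Since $L$ is arbitrary, they are equal and finite. If $A=0$, this limit is positive, because the range $N<1$ in Eq. (18) already gives a positive amount.

It remains to decide when $A>0$. If the limiting hole has no gap for $q=1$, it covers the circle and has no gap for any $q$. By Eq. (10), this happens exactly when the limit of $K$ contains two multiples of $1/2$. That limit contains $i/2$ exactly when $1/(2i+1)\in[a,b]$. Together with Eq. (14), this proves the first result.

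**Theorem 1.** *For every opening with $-1<a<b<1$ and $|a|\le b$, there is a constant $B$ such that*
$$F(n)=\frac{A\ln n+B+o(1)}{n^2}.$$
*Here $A$ is given by Eq. (17) if $a>0$, and $A=0$ if $a\le0$. We have $A>0$ if and only if $[a,b]$ contains at most one of the points $1/3,1/5,1/7,\dots$. If $a>0$ and $A=0$, then $B>0$.*

For the table of Ref. [4], $-a=b=1/2$. The fraction $\omega_b=-1/3$ has gaps $\ell_1=\ell_2=1/6$, so $B>0$, and the tail $n^{-2}$ is recovered.

The origin of the logarithm is visible in Eq. (16). The value $\beta=p$ describes star polygons with $d=2p+1$ vertices. When $A>0$, all of them with large $d$ can avoid the opening. Each family contributes a multiple of $1/(dn^2)$, and these terms form a harmonic series.

### C. The pointwise distribution

Let the opening be generic. Guided by Eq. (11), define
$$D(n)=\sum_{1\le q\le1/v}\ \sum_r\gamma_{q,r}^2\,\big[N^+_{q,r}(n)+N^-_{q,r}(n)\big]. \tag{19}$$
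Here $N^\pm_{q,r}(n)$ is the number of pairs of integers $m\ge1$, $p\ge0$ with
$$m(q+2p)=qn\pm(q+2r),\qquad \gcd(p,q)=1,\qquad mp\equiv\pm r\pmod q .$$
Define $E(n)$ by $n^3f(n)=C\,[D(n)+E(n)]$. It has three parts.

*Outer orbits.* Their part is nonnegative and is $O(\ln n)$ by Eq. (15). Its sum over $X<n\le2X$ is $O(X^3F_{\rm out}(X))=O(X)$ by Eq. (14).

*Inner orbits with $1\le m<m_0$.* For these, $\tau=n$ forces $\nu=n/m+O(1)$, where $w=O(n^{-3})$. Their part is $O(1)$.

*Inner orbits with $m\ge m_0$.* By Eqs. (11)–(13), a piece with $\tau=n$ has measure $Cn^{-3}[\gamma_{q,r}^2+O(1/m+1/d)]$. The main terms add up to $Cn^{-3}D(n)$. The errors contribute to $E(n)$ at most a constant times the sum, over types, of $\sum_{k\mid N}1/k$, where $N=qn\pm(q+2r)$. This divisor sum is at most $1+\ln N$, and its sum over $N\le X$ is at most $\zeta(2)X$.

Now suppose $A>0$. Let $\sigma_0(N)$ count the divisors of $N$, and $\sigma_{\rm odd}(N)$ the odd ones. For $q=1$ we have $N^\pm_{1,r}(n)=\sigma_{\rm odd}(n\pm(1+2r))$, and some $\gamma_{1,r}$ is positive. For large $n$, therefore,
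$$\gamma_{1,r}^2\,\sigma_{\rm odd}(n+1+2r)\le D(n)\le\sum_{q,r',\pm}\sigma_0\big(qn\pm(q+2r')\big).$$

We use two classical facts [9, Theorems 432 and 317]:

- $\sigma_0(N)=(\ln N)^{\ln2+o(1)}$ on a set of density one;
- $\limsup\,\ln\sigma_0(N)\,\ln\ln N/\ln N=\ln2$.

Both hold for $\sigma_{\rm odd}$ as well. For the first, $\sigma_0/\sigma_{\rm odd}$ is one plus the exponent of 2 in $N$, and exceeds $\ln\ln N$ only on a set of density zero. For the second, take products of the first odd primes.

Sets of density zero keep density zero within an arithmetic progression. Also $|E(n)|\le\ln\ln n$ on a set of density one, by Markov's inequality. We have proved the following.

**Theorem 2.** *For a generic opening,*
$$f(n)=\frac{\pi^2}{b-a}\,\frac{D(n)+E(n)}{n^3},\qquad E(n)=O(\ln n),\qquad\sum_{n\le X}|E(n)|=O(X).$$
*If moreover $A>0$, then $n^3f(n)=(\ln n)^{\ln2+o(1)}$ on a set of integers of density one, and*
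$$\limsup_{n\to\infty}\frac{\ln\big(n^3f(n)\big)\,\ln\ln n}{\ln n}=\ln2 .$$

For example, the opening $[1/4,2/3]$ has $u=7/8$ and $v=5/8$. Only $q=1$, $r=0$ contributes, with $\gamma_{1,0}=1/4$. Hence $A=3\pi^2/40$, and
$$n^3f(n)=\frac{3\pi^2}{20}\big[\sigma_{\rm odd}(n-1)+\sigma_{\rm odd}(n+1)\big]+CE(n).$$

### D. The remainder of the tail

A real number $x$ is of *Roth type* if, for every $\varepsilon>0$, there is $c_\varepsilon>0$ with $|x-p/q|\ge c_\varepsilon q^{-2-\varepsilon}$ for all fractions $p/q$. Almost every number is of Roth type.

Assume that the opening is generic and that $\omega_a$ and $\omega_b$ are of Roth type. We show that each of the three parts of $\sum_{k>n}E(k)/k^3$ equals ${\rm const}\cdot n^{-2}+O(n^{-3+\varepsilon})$.

*Outer orbits.* Fractions with $q>n^{1-\varepsilon}$ contribute $O(n^{-1+\varepsilon})$, both to $n^2F_{\rm out}(n)$ and to the series (14). For $q\le n^{1-\varepsilon}$ and large $n$, the window $|\delta|\le2/(qn)$ stays at a distance of at least a constant times $q^{-2-\varepsilon/2}$ from the singular values. So Eq. (9) holds with $\Lambda=O(q^{1+\varepsilon/4})$. Each of the $O(\ln n)$ fractions then gives an error $O(n^{-3+\varepsilon/4})$. Thus $F_{\rm out}(n)=B_{\rm out}n^{-2}+O(n^{-3+\varepsilon})$.

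*Inner orbits with $1\le m<m_0$.* The measure of the $z$ with return time $m$ is a bounded 1-periodic function of $\beta$, up to $O(\alpha^2)$. Its integral against $w$ over $\nu>n/m+O(1)$ is ${\rm const}\cdot n^{-2}+O(n^{-3})$.

*Inner orbits with $m\ge m_0$.* Fix a type, and put $x=qn\pm(q+2r)$. We must sum
$$q^3\,\frac{UW-\gamma_{q,r}^2}{(md)^3}+O\big((md)^{-4}\big)$$
over the admissible pairs with $md>x$. By Eq. (13),
$$UW-\gamma_{q,r}^2=(U-\gamma_{q,r}^2)+\gamma_{q,r}^2(W-1)+O\big(1/(md)\big).$$
The terms $O((md)^{-4})$ add up to $O(n^{-3}\ln n)$.

For fixed $d$, the variable $m$ runs through one residue class modulo $q$. Therefore
$$\sum_{m>x/d}(md)^{-3}=\frac1{2qdx^2}+O(x^{-3})\qquad(d\le x),$$
and this sum is $O(d^{-3})$ for $d>x$. Multiplying by $U-\gamma_{q,r}^2=O(1/d)$ and summing over $d$ gives ${\rm const}\cdot n^{-2}+O(n^{-3}\ln n)$.

The term with $W-1=O(1/m)$ is treated in the same way, with $m$ and $d$ interchanged. For fixed $m$, the admissible $d$ form a union of residue classes modulo $2q$.

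Adding the three parts, we obtain a constant $B'$ such that
$$F(n)=C\sum_{k>n}\frac{D(k)}{k^3}+\frac{B'}{n^2}+O(n^{-3+\varepsilon}). \tag{20}$$

Now let $v>1/2$ and $A>0$. Then only $q=1$ and one value of $r$ contribute, and $C\gamma_{1,r}^2=2A$. Shifting the argument of $\sigma_{\rm odd}$ by a constant costs $O(n^{-3+\varepsilon})$. So the first term of Eq. (20) may be replaced by $4A\sum_{k>n}\sigma_{\rm odd}(k)/k^3$.

Let $\gamma_E$ be Euler's constant, and let
$$\Delta(x)=\sum_{k\le x}\sigma_0(k)-x\ln x-(2\gamma_E-1)x$$
be the remainder in the divisor problem. The even divisors of $k$ correspond to the divisors of $k/2$, so
$$\sum_{k\le x}\sigma_{\rm odd}(k)=\tfrac12x\ln x+{\rm const}\cdot x+\Delta(x)-\Delta(x/2).$$
We apply partial summation and Voronoi's estimate $\int_1^X\Delta(x)\,dx=O(X)$ [10]. This gives Eq. (21) below.

For $\theta>0$, a bound $\Delta(n)-\Delta(n/2)=O(n^{\theta+\varepsilon})$ extends from integers to real arguments, because $\Delta$ varies by $O(x^\varepsilon)$ on unit intervals. Summing it over $x,x/2,x/4,\dots$ gives $\Delta(x)=O(x^{\theta+\varepsilon})$. The converse is immediate, and we arrive at the last result.

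**Theorem 3.** *Let the opening be generic, with $\arcsin(a)/\pi$ and $\arcsin(b)/\pi$ of Roth type. Then Eq. (20) holds for every $\varepsilon>0$. If moreover $A>0$ and $1/a-1/b>2$, then*
$$F(n)=\frac{A\ln n+B}{n^2}-4A\,\frac{\Delta(n)-\Delta(n/2)}{n^3}+O(n^{-3+\varepsilon}). \tag{21}$$
*For any one such table and any $\theta>0$, the following are equivalent:*

1. *$F(n)-(A\ln n+B)/n^2=O(n^{-3+\theta+\varepsilon})$ for every $\varepsilon>0$;*
2. *$\Delta(x)=O(x^{\theta+\varepsilon})$ for every $\varepsilon>0$.*

The hypotheses hold for almost every $(a,b)$ in an open set containing $(1/4,2/3)$. Statement 2 is true for $\theta=131/416$ [11] and false for $\theta<1/4$ [12]. Its validity for $\theta=1/4$ is the divisor conjecture.

## V. Concluding remarks

Moving the foot off the center changes the escape statistics in two ways. The tail can acquire a logarithm, and the single arithmetic progression of Ref. [4] is replaced by infinitely many, whose superposition is a divisor sum. The exponent 2 survives on a logarithmic scale, but $n^2F(n)$ is unbounded on an open set of tables with a sharply divided phase space.

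The logarithm persists in continuous time. At unit speed, an excursion lasts $T=2\tau\cos\alpha+O(1)$. The outer orbits contribute $O(t^{-2})$ to $\mu(T>t)$, and $\alpha_0$ may be taken arbitrarily small. Hence
$$\mu(T>t)=(4A+o(1))\,t^{-2}\ln t .$$

Two questions remain open here. First, Theorem 2 does not cover the curves on which an opening fails to be generic, although Theorem 1 does. On those curves two copies bound the same end of a gap and compete for the orbit. Second, when $A>0$ we have $\sum_{k>n}F(k)\sim A\,n^{-1}\ln n$. This suggests that correlations in the closed billiard also decay as $n^{-1}\ln n$. A proof would require control of the motion in the foot, which we have not attempted.

## References

[1] C. F. F. Karney, Physica D **8**, 360 (1983); B. V. Chirikov and D. L. Shepelyansky, Physica D **13**, 395 (1984).

[2] L. A. Bunimovich, Chaos **11**, 802 (2001).

[3] E. G. Altmann, A. E. Motter, and H. Kantz, Chaos **15**, 033105 (2005); Phys. Rev. E **73**, 026207 (2006).

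[4] T. Miyaguchi, *Escape time statistics for mushroom billiards*, arXiv:nlin/0612058.

[5] C. P. Dettmann and O. Georgiou, *Open mushrooms: stickiness revisited*, arXiv:1011.0782.

[6] C. P. Dettmann, *How sticky is the chaos/order boundary?*, arXiv:1603.00667.

[7] B. Dietz, T. Friedrich, M. Miski-Oglu, A. Richter, T. H. Seligman, and K. Zapfe, Phys. Rev. E **74**, 056207 (2006).

[8] L. A. Bunimovich and C. P. Dettmann, Phys. Rev. Lett. **94**, 100201 (2005).

[9] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, 5th ed. (Oxford University Press, 1979).

[10] G. Voronoi, Ann. Sci. École Norm. Sup. (3) **21**, 207 and 459 (1904).

[11] M. N. Huxley, Proc. London Math. Soc. (3) **87**, 591 (2003).

[12] G. H. Hardy, Proc. London Math. Soc. (2) **15**, 1 (1916).
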